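# A sharp choice–memory threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In each of $\rho n$ rounds, where $0<\rho<1$, a player is offered $k$ random bins out of $n$ and has to place a ball in one of them. He wants to keep all balls in different bins, but he can carry only $m$ bits from one round to the next. Alon, Gurel-Gurevich and Lubetzky showed that this becomes possible when $km$ is of order $n$, and asked whether the threshold is sharp.

We prove that it is. There is a constant $c(\rho)$ such that the following holds whenever $k,m\gg\log n$. If $km\ge(c(\rho)+\varepsilon)n$, then some strategy avoids all collisions with probability tending to one. If $km\le(c(\rho)-\varepsilon)n$, then every strategy creates linearly many collisions, again with probability tending to one. We also give explicit bounds on $c(\rho)$. In particular, its limit as $\rho\to1$ lies between $3.92$ and $4.75$.

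## 1. Introduction

The *balls and bins process with $k$ choices* starts with $n$ empty bins. In every round $k$ bins, the *options*, are sampled uniformly and independently, and a ball must be placed in one of them. Since the work of Azar, Broder, Karlin and Upfal [3], this has been a basic model for hashing, load balancing and online matching.

A ball that is placed in an occupied bin is a *collision*. If there are $\rho n$ balls, with $\rho<1$ fixed, and $k\gg\log n$, then collisions are easy to avoid, since typically every round offers an empty bin. However, recognizing an empty bin takes memory, and the obvious method uses $n$ bits.

Alon, Gurel-Gurevich and Lubetzky [1] discovered that choice can be traded for memory: the number of bits needed is of order $n/k$. Their upper and lower bounds differ by a constant factor. In their concluding remarks they asked whether, say for $k,m\ge\log^2n$, there is a critical value of $km/n$ above which all collisions can be avoided and below which linearly many are forced.

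### 1.1. Our results

A *strategy with $m$ bits* has at most $2^m$ memory states. In each round, the selected option and the next state are arbitrary functions of the round number, the current state, the options and a random seed that is independent of all options. The player cannot inspect the bins.

We say that an event holds *with high probability* (w.h.p.) if its probability tends to one as $n\to\infty$. Our main result answers the question above.

**Theorem 1.** *There is a function $c:(0,1)\to(0,\infty)$ with the following property. Fix $\rho\in(0,1)$ and $\varepsilon>0$, let $k,m\gg\log n$, and consider the process with $\lfloor\rho n\rfloor$ balls.*

*(i) If $km\ge(c(\rho)+\varepsilon)n$, then there is a strategy with $m$ bits that w.h.p. creates no collision.*

*(ii) If $km\le(c(\rho)-\varepsilon)n$, then every strategy with $m$ bits w.h.p. creates at least $\eta n$ collisions, where $\eta=\eta(\rho,\varepsilon)>0$.*

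For part (ii) it suffices that $k,m\to\infty$. Access to the round number and the seed does not affect the threshold, since the former takes $o(m)$ bits and the latter can be fixed by averaging.

The constant $c(\rho)$ is defined in Section 2.2 by an entropy minimization problem that involves none of $n,k,m$. We do not know its exact value, but we have the following bounds.

**Theorem 2.** *For all $\rho\in(0,1)$,*
$$\frac{e\,\rho\,(1-\rho)^{1/\rho-1}}{\ln2}\ \le\ c(\rho)\ \le\ \frac{\pi^2}{3\lfloor1/\rho\rfloor\ln2}.$$

The left-hand side is at least $\rho/\ln2$, so $c(\rho)=\Theta(\rho)$ on the whole interval. As $\rho\to1$, the two sides tend to $3.921\ldots$ and $4.746\ldots$. Thus, when $k$ and $n/k$ are both much larger than $\log n$, a memory of $4.75\,n/k$ bits suffices to fill any fixed proportion less than one of the bins without a collision.

### 1.2. Background and related work

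The problem of allocating balls with limited memory is due to Benjamini. For $k=2$, Benjamini and Makarychev [4] showed that a player with $n^{1-\delta}$ bits is forced to create a bin with $\Omega(\delta\log n/\log\log n)$ balls. For collisions, the best previous result that we know of is the following.

**Theorem 3** ([1], Theorems 3 and 4). *For each $\rho\in(0,1)$ there are constants $C_1,C_2>0$ such that the following holds for $\rho n$ balls. If $m\ge\log n$ and $km\le C_1n$, then every strategy w.h.p. creates $\Omega(n)$ collisions. If $k\ge\frac{3}{1-\rho}\log n$, $m\ge\log n\cdot\log_2\log n$ and $km\ge C_2n$, then some strategy w.h.p. creates none.*

The proof in [1] gives $C_1=\rho/500$. Our arguments do not use Theorem 3.

The lower bounds in [1] and [4] hold in a stronger model, where an observer who knows all loads resets the memory before each round. We only consider ordinary memory, and we return to the difference in Section 5.

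### 1.3. About the proofs

Two things have to be shown. A strategy that works for one pair $(k,m)$ must yield strategies for all other pairs with about the same product. Moreover, a strategy with few collisions must be turned into one with no collisions, using almost no extra memory. The second task is the harder one, because the player does not know which of his moves were collisions.

Our handling of errors has parallels in the strategy of Müller and Spöhel [10] for the geometric Achlioptas process. They set aside a *barrier* of small area, divided into blocks, which the player enters only when forced to. They also maintain a short list of *dangerous* blocks, where his defence is close to failing. An exact balls and bins rule is then needed only for a small set of moves. We use a similar barrier and a loosely analogous list, each time to keep the memory cost of correcting errors small.

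*Upper bound proofs.* We run many copies of a fixed finite procedure, called a *scheme*. A scheme never creates a collision, but it may occasionally refuse a ball. The refused balls go to a barrier of blocks. As they are rare, each of them can use up an entire block, and this makes the barrier cheap to remember. Grouping bins to save memory also appears in [1] and [4].

*Lower bound proofs.* From a strategy with few collisions we extract a scheme. We first condition on the memory states at regular intervals, which makes the intervening phases independent. This is the rectangle argument of communication complexity (see, e.g., [2]). We select one phase, and account for the conditioning by Pinsker's inequality, as in Marton's coupling [9].

We then add a list of dangerous bins: those that the strategy may well use later, but that we can no longer certify to be empty. The main point is that, with a randomly chosen meaning of "may well", this list is short.

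## 2. Preliminaries

We write $\log$ for the logarithm to base 2 and $[n]=\{1,\dots,n\}$. Entropy $H$ and the binary entropy function $h$ are measured in bits unless stated otherwise.

We use the inequalities of Hoeffding, Efron–Stein and Pinsker, and the chain rules for entropy and relative entropy, in their standard forms [5, 6]. A random variable $Y$ with finitely many values has a prefix-free code of expected length at most $H(Y)+1$. If $\Delta$ is a random subset of a set of size $N$, then subadditivity and concavity give
$$H(\Delta)\le N\,h\big(\mathbb E|\Delta|/N\big).\tag{2.1}$$

### 2.1. Admissible laws

Let $X$ be a countable set and let $*\notin X$ be a symbol, called a *pass*. For $w>0$, a probability law $Q$ on $X\cup\{*\}$ is *$w$-admissible* if
$$Q(S)\le1-e^{-|S|/w}\qquad\text{for all finite }S\subseteq X.$$
Such a law is also $w'$-admissible for every $w'\le w$. Part (i) of the next lemma is a form of the theorems of Hall and Strassen [11].

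**Lemma 4.** *(i) Let $I$ have an $(n/k)$-admissible law on $[n]\cup\{*\}$. Then $I$ can be coupled with $k$ independent uniform options so that $I$ is always a pass or one of the options.*

*(ii) Let $Q_1,\dots,Q_r$ be laws on disjoint sets $X_1,\dots,X_r$ (with passes), where $Q_j$ is $w_j$-admissible. Put $W=\sum_jw_j$. Then $\sum_j(w_j/W)Q_j$ is $W$-admissible.*

*(iii) Replace each element of $X$ by a block of $g$ elements. Sample a block from a $w$-admissible law and, unless the result is a pass, take a uniform element of it. The resulting law is $gw$-admissible.*

*Proof.* (i) Form a network with an arc of capacity $\mathbb P(I=i)$ from the source to each $i\in[n]$, and an arc of capacity $n^{-k}$ from each $x\in[n]^k$ to the sink. Add an arc of infinite capacity from $i$ to $x$ whenever $i$ occurs in $x$.

The options meet a set $S$ with probability $1-(1-|S|/n)^k\ge\mathbb P(I\in S)$. Hence every cut has capacity at least $\mathbb P(I\ne*)$. A maximum flow gives the coupling, with the unused mass of each $x$ assigned to $*$.

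(ii) Apply the concavity of $1-e^{-x}$ to the points $|S\cap X_j|/w_j$, with weights $w_j/W$.

(iii) Given $S$, form $S'\subseteq X$ by including each element with probability equal to the proportion of its block that lies in $S$. The probability of $S$ under the new law is $\mathbb EQ(S')\le1-e^{-\mathbb E|S'|/w}=1-e^{-|S|/(gw)}$. ∎

### 2.2. Schemes

**Definition 5.** A *scheme* with parameters $(w,T,N)$ consists of random *states* $Y_0,\dots,Y_T$, each taking finitely many values, and *outputs* $I_1,\dots,I_T\in[N]\cup\{*\}$, such that:

- (a) the law of $(I_u,Y_u)$ given all earlier states and outputs depends only on $u$ and $Y_{u-1}$;
- (b) the law of $I_u$ given $Y_{u-1}$ is always $w$-admissible;
- (c) almost surely, no element of $[N]$ is output twice.

We set
$$\mathrm{cost}=\frac{\max_uH(Y_u)+\log(T+1)+2}{w},\qquad \mathrm{spread}=\frac NT,\qquad \mathrm{loss}=\frac{\mathbb E|\{u:I_u=*\}|+3\sqrt T}{T}.$$

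The terms $\log(T+1)+2$ and $3\sqrt T$ will pay for coding and for timing errors when many copies run together. For $\beta\ge1$ let
$$\kappa(\beta):=\lim_{\zeta\downarrow0}\ \inf\{\mathrm{cost}(\Sigma):\ \mathrm{spread}(\Sigma)\le\beta+\zeta,\ \mathrm{loss}(\Sigma)\le\zeta\},\tag{2.2}$$
where $\Sigma$ ranges over all schemes. The infimum can only increase as $\zeta$ decreases, so the limit exists in $[0,\infty]$. We will prove Theorems 1 and 2 with
$$c(\rho):=\kappa(1/\rho).$$

### 2.3. The Mallows process

Let $q=e^{-1/w}$. In each step, the *Mallows process with parameter $w$* picks the $j$th smallest positive integer not picked before, with probability $(1-q)q^{j-1}$. Let $A_u$ be the set picked in the first $u$ steps. The product structure used below is classical [7, 8], and we include its short derivation.

**Lemma 6.** *Given the past, each step has a $w$-admissible law. Moreover, for every $u\ge1$:*

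*(i) $H(A_u)\le\pi^2w/(3\ln2)$;*

*(ii) $\mathbb E(\max A_u-u)\le w(1+\ln u)$;*

*(iii) there is a family of at most $2^{20w}$ sets that contains $A_u$ with probability at least $1-e^{-3w}$.*

*Proof.* A set of size $s$ has probability at most $\sum_{j\le s}(1-q)q^{j-1}=1-e^{-s/w}$, which is admissibility.

Let $A=\{a_1<\dots<a_u\}$, put $a_0=0$, and let $d_r=a_r-a_{r-1}-1$. The probability of picking the elements of $A$ in a given order is $(1-q)^uq^{\,\mathrm{inv}+\sum_r(a_r-r)}$, where $\mathrm{inv}$ is the number of inversions of that order. Summing over the orders shows that $\mathbb P(A_u=A)$ is proportional to
$$q^{\sum_r(a_r-r)}=\prod_{r=1}^uq^{(u-r+1)d_r}.$$
So the gaps $d_u,\dots,d_1$ of $A_u$ are independent geometric variables on $\{0,1,\dots\}$, with ratios $q,q^2,\dots,q^u$.

A geometric variable with ratio $e^{-x}$ has entropy $x/(e^x-1)-\ln(1-e^{-x})$ in nats. Both terms are decreasing, and each has integral $\pi^2/6$ over $(0,\infty)$. Summing over $x=j/w$ gives (i). The mean of such a variable is at most $1/x$, which gives (ii).

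Finally,
$$\sum_A\mathbb P(A_u=A)^{1/2}=\prod_{j=1}^u\frac{(1-q^j)^{1/2}}{1-q^{j/2}}\le e^{\pi^2w/3}.$$
Hence the sets of probability less than $2^{-20w}$ have total probability at most $2^{-10w}e^{\pi^2w/3}\le e^{-3w}$. The remaining sets form the family in (iii). ∎

## 3. Upper bound proofs

### 3.1. Proof of the upper bound in Theorem 2

**Lemma 7.** *For all $\beta\ge1$ we have $\kappa(\beta)\le\pi^2/(3\lfloor\beta\rfloor\ln2)$.*

*Proof.* Let $w$ be a large integer, and run the Mallows process for $T=w^2$ steps. Output the integer picked if it is at most $T$, and pass otherwise. With $Y_u=A_u\cap[T]$, this is a scheme with parameters $(w,T,T)$. It makes $|A_T\setminus[T]|\le\max A_T-T$ passes. By Lemma 6, its loss tends to zero as $w\to\infty$, and its cost is at most $\pi^2/(3\ln2)+o(1)$.

Now replace each bin by a block of $g=\lfloor\beta\rfloor$ bins, keeping the same states. By Lemma 4(iii), we obtain a scheme with parameters $(gw,T,gT)$ and the same loss. Its spread is $g\le\beta$, and its cost has been divided by $g$. ∎

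### 3.2. Proof of part (i) of Theorem 1

A scheme that nearly attains $\kappa(1/\rho)$ may need slightly more than $n$ bins, and we also need room for the barrier. We therefore mix two schemes.

**Lemma 8.** *Fix $\beta_1,\beta_2\ge1$ and $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2=1$. Fix $\rho$ and $C$ such that*
$$\rho(\alpha_1\beta_1+\alpha_2\beta_2)<1,\qquad C>\bar\kappa:=\alpha_1\kappa(\beta_1)+\alpha_2\kappa(\beta_2).$$
*If $k,m\gg\log n$ and $km\ge Cn$, then some strategy with $m$ bits w.h.p. places $\lfloor\rho n\rfloor$ balls without a collision.*

We begin by describing the strategy. The player may ignore all but $\min\{k,\max\{\lceil Cn/m\rceil,\lceil\sqrt n\rceil\}\}$ of his options, and this preserves the hypotheses. So we can assume that
$$w:=n/k\gg\log n.$$
It suffices to use at most $Cw$ bits.

Fix $\gamma\in(0,1)$ so small that
$$\rho(\alpha_1\beta_1+\alpha_2\beta_2)\le1-3\gamma,\qquad\frac{\bar\kappa+2\gamma}{1-\gamma}+\gamma<C.\tag{3.1}$$
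Put $g=\lceil20/\gamma^2\rceil$ and $\lambda=\gamma/(5g)$. For $j=1,2$, fix a scheme $\Sigma_j$ with parameters $(w_j,T_j,N_j)$, cost at most $\kappa(\beta_j)+\gamma$, spread at most $\beta_j+\lambda$ and loss at most $\lambda$. None of these choices depends on $n$.

We call the first $k_1=\lfloor(1-\gamma)k\rfloor$ options of a round *main*, and the others *spare*. Let
$$R_j=\Big\lceil\frac{\alpha_jn}{k_1w_j}\Big\rceil,\qquad W=R_1w_1+R_2w_2,\qquad\ell_j=\Big\lceil\frac{T_jW}{w_j}\Big\rceil.$$
Then $n/k_1\le W=(1+o(1))w/(1-\gamma)$ and $R_jw_j=(\alpha_j+o(1))W$. Also, $\log n\ll W\ll n$.

For each $j$ separately, divide the rounds into *epochs* of length $\ell_j$. At the beginning of each epoch, the player discards the previous copies of $\Sigma_j$ and starts $R_j$ new independent copies. Each copy has its own set of $N_j$ bins, fixed in advance. The total number of copies of $\Sigma_j$ is at most
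$$(\rho n/\ell_j+1)R_j\le(\alpha_j+o(1))\rho n/T_j.\tag{3.2}$$
By (3.1), all copies together need at most $(1-\gamma)n$ bins for large $n$. From the other bins we form the *barrier*, which consists of $n'=\lfloor\gamma n/g\rfloor$ numbered blocks of $g$ bins each.

A round is played as follows.

**(S1)** Select one of the $R_1+R_2$ current copies, each copy of $\Sigma_j$ having probability $w_j/W$. The selected copy makes its next step, or passes if it has already made all $T_j$ steps. If it outputs a bin, the ball goes there.

**(S2)** In case of a pass, make the next step of a Mallows process with parameter $w'=w/(\gamma g)$. If this step picks $i\le n'$, the ball goes to a uniform bin of the $i$th block of the barrier. If $i>n'$, the strategy has *failed*.

These moves can be made using only offered bins. Indeed, given the past, the output in (S1) has a $W$-admissible law by Lemma 4(ii). Since $W\ge n/k_1$, Lemma 4(i) couples it with the main options. The player draws the whole step (copy, output and new state) from its conditional law given the main options under this coupling. Given the past alone, the step then has exactly the law prescribed in (S1).

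In the same way, regarding failure as a pass, the move in (S2) has a $gw'$-admissible law by Lemmas 6 and 4(iii). As $gw'=n/(\gamma k)$, it can be realized with the spare options, which are independent of (S1).

Unless the strategy fails, it creates no collision. It remains to exclude failure and to bound the memory.

**Claim 9.** *W.h.p. there are at most $n'/2$ passes in (S1), and the strategy does not fail.*

*Proof.* In a complete epoch, a copy of $\Sigma_j$ is selected a binomial number $X$ of times, with $T_j\le\mathbb EX\le T_j+1$. Thus
$$\mathbb E(X-T_j)_+\le1+\sqrt{T_j+1}\le3\sqrt{T_j}.$$
By the definition of the loss, the copy contributes at most $\lambda T_j$ passes in expectation. By (3.2), the expected total is at most $\lambda n+o(n)$.

For each $j$, the numbers of passes made by copies of $\Sigma_j$ in different epochs are independent, and each is at most $\ell_j=o(n)$. Their sum therefore has variance $o(n^2)$. By Chebyshev's inequality, w.h.p. there are at most $2\lambda n\le n'/2$ passes in all.

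During the first $n'/2$ steps of the Mallows process, at least $n'/2$ elements of $[n']$ are still available. So each of these steps fails with probability at most
$$e^{-n'/(2w')}=e^{-(1+o(1))\gamma^2k/2}=o(1/n).$$
A union bound finishes the proof. ∎

**Claim 10.** *There is an encoding under which, w.h.p., everything the player needs to remember fits into $Cw$ bits in every round.*

*Proof.* For each current copy, store the number $u$ of steps it has made, followed by $Y_u$ in a prefix-free code of expected length at most $H(Y_u)+1$. For a copy of $\Sigma_j$ and any given $u$, the expected length of this record is at most $w_j\,\mathrm{cost}(\Sigma_j)$. The length is also bounded by a constant, as the schemes are fixed and finite.

Condition on the sequence of selections in (S1). In any given round, the $O(W)$ records are then independent, and their expected total length is at most $(\bar\kappa+\gamma+o(1))W$. By Hoeffding's inequality, the total exceeds $(\bar\kappa+2\gamma)W$ with probability $e^{-\Omega(W)}=o(1/n)$.

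For the barrier, store the number $u$ of steps made and the index of $A_u$ in the family of Lemma 6(iii). Since $w'\gg\log n$, w.h.p. $A_u$ belongs to that family for all $u\le n$. This takes at most $20w'+O(\log n)\le(\gamma+o(1))w$ bits. The claim now follows from (3.1). ∎

*Proof of Lemma 8.* The player follows (S1) and (S2), and plays arbitrarily from the moment that the strategy fails or the encoding no longer fits. By Claims 9 and 10, w.h.p. this moment never comes. ∎

*Proof of part (i) of Theorem 1.* Take $\beta_1=1/\rho$ and $\beta_2=1$. Then $\rho(\alpha_1\beta_1+\alpha_2\beta_2)<1$ for every $\alpha_2>0$. By Lemma 7, $\kappa(1)$ is finite, so $\bar\kappa<c(\rho)+\varepsilon$ if $\alpha_2$ is small enough. Now apply Lemma 8 with $C=c(\rho)+\varepsilon$. ∎

## 4. Lower bound proofs

### 4.1. Proof of part (ii) of Theorem 1

Put $\beta=1/\rho$ and $C=c(\rho)-\varepsilon$, which we may assume is positive. Suppose that $km\le Cn$ and $k,m\to\infty$. Then $m=o(n)$. All estimates below are uniform over strategies, so we may condition on the seed and assume that the strategy is deterministic.

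By (2.2), we can fix $\zeta\in(0,1)$ such that
$$\text{no scheme has}\quad\mathrm{cost}\le(1+\zeta)C,\quad\mathrm{spread}\le\beta+\zeta\quad\text{and}\quad\mathrm{loss}\le\zeta.\tag{4.1}$$
Put $a=\zeta/(4(\beta+1))$. Choose an integer $K$, then an integer $L\ge6$, and then $\eta_0>0$, so that
$$\frac1{\sqrt{2aK}}\le\frac\zeta4,\qquad\frac{\beta+1}L\le\frac\zeta4,\qquad(\beta+1)K\,h(3/L)\le\frac\zeta2,\tag{4.2}$$
$$f:=\frac{4\beta\sqrt{\eta_0}}a\le\min\Big\{\frac\zeta4,\ L^{-L-1}\Big\}.\tag{4.3}$$

Let $T=Km$, $M=\lfloor\rho n/T\rfloor$ and $N=\lfloor(\beta+\zeta)T\rfloor$. Divide the first $MT=(\rho-o(1))n$ rounds into $M$ *phases* of length $T$. Let $\mathrm{Col}$ be the number of collisions in these rounds.

The *transcript* is the list of memory states at the ends of the phases. Fix a possible transcript $\sigma=(\sigma_1,\dots,\sigma_M)$, and let $\sigma_0$ be the initial state. Let $E_j$ be the event that the options of phase $j$ lead from $\sigma_{j-1}$ to $\sigma_j$. The transcript equals $\sigma$ precisely when all $E_j$ occur, and $E_j$ involves only the options of phase $j$. Consequently,
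$$\mathbb P(\sigma)=\prod_j\mathbb P(E_j),$$
and given $\sigma$, the placements made in different phases are independent.

Call $\sigma$ *likely* if $\mathbb P(\sigma)\ge e^{-mM}$. There are at most $2^{mM}$ transcripts, so w.h.p. the transcript is likely.

Given a phase and a set $O$ of bins, call a ball of this phase *faulty* if it lands outside $O$, or in a bin that has already received a ball in the same phase.

**Lemma 11.** *Let $n$ be large, and let $\sigma$ be a likely transcript with $\mathbb E(\mathrm{Col}\mid\sigma)\le\eta_0n$. Then there are a phase $j$ and a set $O$ of $N$ bins such that $\mathbb P(E_j)\ge e^{-m/a}$ and, given $\sigma$, the expected number of faulty balls in phase $j$ is at most $fT$.*

*Proof.* Throughout, we condition on $\sigma$. Let $e_{ij}$ be the probability that bin $i$ receives a ball in phase $j$. Assign each bin $i$ to a phase $j(i)$ that maximizes $e_{ij}$, and let $O_j$ be the set of bins assigned to phase $j$. Put $\mu_i=\sum_{j\ne j(i)}e_{ij}$.

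Fix $i$, and let $x_1\ge\dots\ge x_M$ be the numbers $e_{ij}$ in decreasing order. Let $Z_i$ be the number of phases in which bin $i$ receives a ball. By independence, and since $x_1+\dots+x_{r-1}\ge x_2+\dots+x_r$,
$$\mathbb E(Z_i-1)_+=\sum_{r\ge2}x_r\Big(1-\prod_{l<r}(1-x_l)\Big)\ge\sum_{r\ge2}x_r\big(1-e^{-(x_2+\dots+x_r)}\big)\ge\int_0^{\mu_i}(1-e^{-x})\,dx.$$
The last expression is $\varphi(\mu_i)$, where $\varphi(x)=x-1+e^{-x}$. This function is convex and increasing, and $\varphi(x)\ge x^2/3$ on $[0,1]$. Since $\sum_i(Z_i-1)_+\le\mathrm{Col}$, Jensen's inequality gives
$$\sum_i\mu_i\le\sqrt{3\eta_0}\,n.$$

Use the set $O_j$ in phase $j$. A faulty ball is either a collision or the first ball of its phase in a bin assigned to another phase. So the expected total number of faulty balls is at most
$$(\eta_0+\sqrt{3\eta_0})\,n\le4\beta\sqrt{\eta_0}\,MT=afMT.$$
Hence at most $aM$ phases have more than $fT$ faulty balls in expectation. As $\sigma$ is likely, at most $aM$ phases have $\mathbb P(E_j)<e^{-m/a}$. Finally, the sets $O_j$ partition $[n]$, so the number of phases with $|O_j|>(\beta+\zeta)T$ is at most
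$$\frac n{(\beta+\zeta)T}\le(1-4a+o(1))M.$$
Some phase is of none of these three kinds. Enlarge its set $O_j$ to exactly $N$ bins; this creates no new faulty balls. ∎

We now turn this phase into a scheme.

**Lemma 12.** *For large $n$, every likely transcript satisfies $\mathbb E(\mathrm{Col}\mid\sigma)>\eta_0n$.*

*Proof.* Suppose not, and take $j$ and $O$ from Lemma 11. Number the rounds of phase $j$ by $1,\dots,T$. Write $\xi_u$ for the options in round $u$, $J_u$ for the selected bin, and $s_u$ for the state after the round, with $s_0=\sigma_{j-1}$. Let $\tilde{\mathbb P}$ and $\tilde{\mathbb E}$ refer to the law conditioned on $E_j$.

Under $\tilde{\mathbb P}$, the law of $\xi_u$ given the past depends only on $u$ and $s_{u-1}$. Indeed, it is the uniform law reweighted by the probability of reaching $\sigma_j$ from the resulting state.

Let $Q_u$ and $\tilde Q_u$ be the laws of $J_u$ given $s_{u-1}$, without and with the conditioning. The relative entropy of the conditioned law of $(\xi_1,\dots,\xi_T)$ with respect to the uniform law is $\ln(1/\mathbb P(E_j))\le m/a$ nats. The chain rule, Pinsker's inequality and the Cauchy–Schwarz inequality give
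$$\sum_{u=1}^T\tilde{\mathbb E}\,d_{\mathrm{TV}}(\tilde Q_u,Q_u)\le\sqrt{\frac{Tm}{2a}}\le\frac{\zeta T}4.\tag{4.4}$$

*The scheme.* For $i\in O$ and $0\le u\le T$, let
$$p_i(u)=\tilde{\mathbb P}(J_v=i\text{ for some }v>u\mid s_u).$$
Conditioning on the entire history up to round $u$ gives the same value. Independently of everything else, choose a threshold $\theta$ uniformly from $\{L^{-1},L^{-2},\dots,L^{-L}\}$. Define
$$F_u=\{i\in O:p_i(u)\ge\theta\},\qquad G_u=(F_0\cap\dots\cap F_u)\setminus\{J_1,\dots,J_u\}.$$
We take $Y_u=(\theta,s_u,G_u)$ as the state.

In step $u$, toss a fresh coin with success probability $\min\{1,Q_u(J_u)/\tilde Q_u(J_u)\}$. Output $I_u=J_u$ if the toss succeeds and $J_u\in G_{u-1}$, and pass otherwise.

Since $G_u=(G_{u-1}\cap F_u)\setminus\{J_u\}$, conditions (a) and (c) of Definition 5 hold under $\tilde{\mathbb P}$. For $S\subseteq O$ we have
$$\tilde{\mathbb P}(I_u\in S\mid Y_{u-1})\le Q_u(S)\le1-(1-|S|/n)^k\le1-e^{-k|S|/(n-N)}.$$
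So (b) holds with $w=(n-N)/k=(1-o(1))n/k$. The spread is $N/T\le\beta+\zeta$.

*The loss.* Let $\tau_i$ be the first $u$ with $p_i(u)<\theta$. It exists because $p_i(T)=0$. By the Markov property at time $\tau_i$,
$$\tilde{\mathbb P}(J_v=i\text{ for some }v>\tau_i\mid\theta)\le\theta.\tag{4.5}$$
If step $u$ is a pass, then the toss failed, or the ball is faulty, or it is the first ball in a bin $i\in O$ with $\tau_i<u$. By (4.4) and (4.5), the expected number of passes is at most
$$\zeta T/4+fT+N/L\le3\zeta T/4.$$
As $T\to\infty$, the loss is at most $\zeta$ for large $n$.

*The cost.* Call the bins of $\Delta_u=F_u\setminus G_u$ *dangerous*. The set $F_u$ is determined by $\theta$ and $s_u$, and $G_u\subseteq F_u$. Thus $Y_u$ is determined by $\theta$, $s_u$ and the list $\Delta_u$. Every dangerous bin $i$ is of at least one of the following three types.

1. *It has already received a ball, and $p_i(u)\ge\theta$.* It then receives another ball, which is faulty, with conditional probability at least $\theta\ge L^{-L}$. So the expected number of such bins is at most $L^LfT\le N/L$.

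2. *We have $\tau_i\le u$ and $p_i(u)\ge L\theta$.* By (4.5), $\tilde{\mathbb E}\big(p_i(u)\mathbf 1_{\{\tau_i\le u\}}\mid\theta\big)\le\theta$. By Markov's inequality, a given bin is of this type with probability at most $1/L$.

3. *We have $\theta\le p_i(u)<L\theta$.* The $L$ possible intervals $[\theta,L\theta)$ are disjoint, and $\theta$ is independent of $p_i(u)$. So this also has probability at most $1/L$.

It follows that $\tilde{\mathbb E}|\Delta_u|\le3N/L$. By (2.1) and (4.2),
$$H(Y_u)\le\log L+m+N\,h(3/L)\le(1+\zeta/2)m+\log L.$$
Since $\log(T+1)=o(m)$, the cost is at most $(1+\zeta/2+o(1))km/n\le(1+\zeta)C$. This contradicts (4.1). ∎

*Proof of part (ii) of Theorem 1.* Condition on a likely transcript. Then $\mathrm{Col}$ equals $MT$ minus the number of occupied bins, and it is a function of $M$ independent phases. Changing one phase changes it by at most $T$. By the Efron–Stein inequality, its conditional variance is at most $MT^2\le nT=o(n^2)$.

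Lemma 12 and Chebyshev's inequality now give $\mathbb P(\mathrm{Col}<\eta_0n/2\mid\sigma)=o(1)$, uniformly over likely transcripts. Since the transcript is w.h.p. likely, the result follows with $\eta=\eta_0/2$. ∎

### 4.2. Proof of the lower bound in Theorem 2

In this subsection $H$ and $h$ are measured in nats. We will compare two estimates for the entropy of the outputs of a scheme. The first says that each step creates a definite amount of entropy.

**Lemma 13.** *Let $Q$ be a $w$-admissible law on $[N]\cup\{*\}$, and let $p=Q(*)$. Then for every $\theta\in(0,1)$,*
$$H(Q)\ge(1-p)\ln w+1-(p+\theta)\ln(1/\theta)-2\theta.$$

*Proof.* Write $Q_i=Q(\{i\})$. Applying admissibility to the set $\{i:Q_i>x/w\}$ gives
$$\sum_i(Q_i-x/w)_+\le\max_{s\ge0}(1-e^{-s}-xs).$$
The right-hand side is $1-x+x\ln x$ for $0<x\le1$, and zero for $x\ge1$.

For all $z\ge0$ we have $\int_\theta^\infty(z-x)_+\,dx/x\ge z\ln(z/\theta)-z$. Using this with $z=wQ_i$, we obtain
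$$\sum_iQ_i\big(\ln(wQ_i/\theta)-1\big)\le\int_\theta^1\frac{1-x+x\ln x}x\,dx=(1+\theta)\ln(1/\theta)-2+2\theta.$$
Now use $\sum_iQ_i=1-p$ and $H(Q)\ge-\sum_iQ_i\ln Q_i$. ∎

**Lemma 14.** *Let $\beta>1$ and $B=\beta^\beta/(\beta-1)^{\beta-1}$. Then $\kappa(\beta)\ge e/(B\ln2)$.*

*Proof.* Take a sequence of schemes with cost at most $\kappa(\beta)+o(1)$, spread at most $\beta+o(1)$ and loss $o(1)$. By adding unused bins we can assume that $N=(\beta+o(1))T$.

The loss is at least $3/\sqrt T$, so $T\to\infty$. The cost is bounded by Lemma 7, so $w\to\infty$. Each step passes with probability at least $e^{-N/w}$, so $N/w\to\infty$, and hence $T/w\to\infty$.

Let $t=\lceil ew/B\rceil$, $M=\lfloor T/t\rfloor$ and $T'=Mt=(1-o(1))T$. Let $\mathbf I=(I_1,\dots,I_{T'})$, and let $z$ be the expected number of passes in $\mathbf I$. Then $0<z=o(T)$. By the chain rule and Lemma 13 with $\theta=z/T'$,
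$$H(\mathbf I)\ge\sum_{u\le T'}H(I_u\mid Y_{u-1})\ge(T'-z)\ln w+T'-o(T).\tag{4.6}$$

For the second estimate, divide the steps into $M$ phases of length $t$, and let $\sigma=(Y_0,Y_t,\dots,Y_{Mt})$. Given $\sigma$, the phases are independent. By Definition 5(c), each bin therefore has positive conditional probability of being output in at most one phase. So $\mathbf I$ is determined by $\sigma$ together with three further pieces of data:

- The positions of the passes. By (2.1), their entropy is $o(T)$.
- The set of all bins that are output. By (2.1), its entropy is at most $(\beta h(1/\beta)+o(1))T'=T'\ln B+o(T)$.
- The order of the bins within each phase. Since $\ln(r!)/r$ is increasing, its entropy given the preceding data is at most $(T'-z)\ln(t!)/t$.

By Stirling's formula, $\ln(t!)/t=\ln w-\ln B+o(1)$. Adding up, we find that
$$H(\mathbf I)\le(M+1)\max_uH(Y_u)+(T'-z)\ln w+o(T).$$
Comparison with (4.6) gives $\max_uH(Y_u)\ge(1-o(1))t$. Converting to bits and dividing by $w$ proves the lemma. ∎

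*Proof of Theorem 2.* For $\beta=1/\rho$ we have $1/B=\rho(1-\rho)^{1/\rho-1}$. The two bounds are thus Lemmas 14 and 7. They also show that $0<c(\rho)<\infty$, as Theorem 1 asserts. ∎

## 5. Concluding remarks

We have shown that a single constant $c(\rho)$ separates perfect allocation from linearly many collisions, throughout the range $k,m\gg\log n$. Its value remains open. The upper bound in Theorem 2 comes from a very simple rule, which in effect always takes the first empty bin on offer. We do not know whether a more elaborate rule can do better when almost all bins must be filled.

**Question 15.** *Does $c(\rho)$ tend to $\pi^2/(3\ln2)$ as $\rho\to1$?*

*Dependence on the number of balls.* The function $c$ is nondecreasing by (2.2). It is also a convex function of $1/\rho$, and hence continuous. To see this, let $\beta=\alpha_1\beta_1+\alpha_2\beta_2$ be a convex combination of $\beta_1,\beta_2>1$. For $\beta'>\beta$, Lemma 8 and Theorem 1(ii), both applied with $\rho=1/\beta'$, give
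$$\kappa(\beta')\le\alpha_1\kappa(\beta_1)+\alpha_2\kappa(\beta_2).$$
By (2.2), we also have $\kappa(\beta)\le\liminf_{\beta'\downarrow\beta}\kappa(\beta')$.

*Distinct options.* Theorem 1 holds with the same constant if each round offers $k$ distinct bins. For part (i), the player can generate $k$ independent uniform options from among $k$ distinct random ones. For part (ii), we have $k=o(n)$, and the options meet a set $S$ of at most $N$ bins with probability at most $1-(1-|S|/(n-k))^k$. So the proof of Lemma 12 applies with $w=(n-k-N)/k$.

*Advice instead of memory.* Section 4.1 uses the fact that the past influences the future only through the player's state. This fails in the stronger model of [1] and [4], where the state is supplied by an observer who sees all loads.

**Question 16.** *Is the threshold also sharp in that model, and if so, is the constant smaller than $c(\rho)$?*
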